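# Stretched-Exponential Splitting of the Topological Degeneracy in a One-Dimensional Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A number conserving Fermi gas with alternating topological and paired segments has a Majorana-like degeneracy. A potential that varies on a long scale $L$ has been expected to split it by only $e^{-cL}$, on the basis of a single particle estimate. We calculate the splitting in the standard low energy theory of the gas, to first order in the back-scattering and exactly in the pairing. For a $\tanh$ interface we find the parity order parameter in closed form, and prove upper and lower bounds on the splitting that both scale as $\exp(-cL^{2/3})$. The degeneracy is therefore protected better than by any power law, but the exponential law fails, and the exponent $2/3$ is sharp.

*Introduction.—* A wire that conserves particle number has no long range superfluid order, yet it can retain a Majorana-like ground state degeneracy [1,2]. Ruhman, Berg and Altman showed that a single attractive Fermi gas with spin-orbit coupling and a Zeeman field is enough [3]. The trap divides such a gas into topological and paired segments, and a paired segment between two topological ones doubles the low energy spectrum. Point impurities split the doublets by a power of the system size. For a potential that varies only on a long scale $L$, Ref. [3] obtained a splitting $e^{-cL}$ from the Landau-Zener problem of a non-interacting atom.

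The exponential law has since been carried over to spinless fermions [4] and used to fit numerical data [4,5]. Exact and rigorous results on number conserving Majorana modes concern other settings, such as ladders with an extra parity symmetry [6] or a wire attached to a bulk superconductor [7]. In the single wire, however, the degeneracy exists only because of pairing, and every interface contains an Ising critical point [3,4,8]. How large is the splitting at a smooth interface once pairing is included?

In this paper we answer this question within the effective theory of Ref. [3]. The answer is a stretched exponential,

$$
-\ln\Delta E\asymp (kd)^{4/3}\propto L^{2/3}, \tag{1}
$$

where $k$ is $\pi$ times the density, $d\propto\sqrt L$ is the width of the Majorana mode, and $\asymp$ denotes upper and lower bounds up to constant factors. The upper bound on $\Delta E$ establishes protection beyond all powers of $L$ with the critical region treated exactly. The lower bound holds for typical densities and rules out $e^{-cL}$ for every $c>0$.

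*Model.—* At low energies the gas consists of a phonon and a neutral Majorana field $\chi$ [3]:

$$
\mathcal H=\frac{u}{2\pi}\int dx\Big[K_+(\partial_x\theta_+)^2+\frac{(\partial_x\phi_+)^2}{K_+}\Big]+\frac12\int dx\,\chi^T\big[-iv\tau^z\partial_x+\Delta(x)\tau^y\big]\chi . \tag{2}
$$

The gap $\Delta$ is positive in the paired phase and negative in the topological one. As in Ref. [3], we omit the marginal coupling between the two sectors. We consider one isolated interface, produced by a smooth potential step,

$$
\Delta(x)=-\Delta_0\tanh(x/L).
$$

A step of this shape was used in Ref. [3] to test the exponential law for free particles. We write $\xi=v/\Delta_0$ and $d=\sqrt{L\xi}$, and take $n=L/\xi$ to be an integer.

The second term of (2) is an Ising field theory. Its order parameter $\hat\sigma(x)$ measures the fermion parity to the left of $x$. It is what remains of the operator $\cos\theta_-$ of Ref. [3] when the heavy Majorana field is integrated out [9]. In the paired segment, $\langle\hat\sigma\rangle$ has opposite signs in the two members of a doublet. They are split by the back-scattering term

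$$
\mathcal H_{bs}\propto\int dx\,g(x/L)\,\hat\sigma(x)\cos[\phi_+(x)+kx].
$$

A uniform potential cannot scatter, so $g$ is built from derivatives of the potential and is localized on the step.

The edges of the cloud pin $\phi_+$, which gives $\langle e^{i\phi_+}\rangle$ a value that falls only as a power of the size [3]. We absorb its slow spatial dependence in $g$. To first order in $\mathcal H_{bs}$, and up to powers of the size, the interface then contributes

$$
\Delta E\propto\big|\mathrm{Re}\,e^{i\Phi}I(k)\big|,\qquad I(k)=\int\frac{dx}{L}\,g(x/L)\,\sigma(x)\,e^{ikx}. \tag{3}
$$

Here $\sigma(x)$ is $\langle\hat\sigma(x)\rangle$ divided by its bulk value, and the phase $\Phi$ is set by the position of the interface. In a state with a fixed number of phonons, $g$ is multiplied by a polynomial in the mode functions, so (3) also covers the excited doublets.

We assume that $g$ is a fixed function, not identically zero, which is analytic in a strip around the real axis with $\int|g(x+iy)|\,dx$ bounded there. An example is $g=\mathrm{sech}^2$.

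*Interface profile.—* The order parameter near an Ising gradient has been studied by scaling arguments and numerically [10]. Equation (3) needs its Fourier tail beyond all orders in $1/L$, and for that we need an exact expression. In the Supplementary Information (SI) we combine the determinant formula of Chelkak, Hongler and Mahfouf [11] with the fact that the kink is reflectionless. With $t=e^{2x/L}$, the result is

$$
\sigma(x)=\frac{1}{(1+t)^{n^2/2}}\det\left[\delta_{rr'}+\sqrt{\frac{n+r}{n-r}}\;\frac{2r\,c_r\,t^r}{r+r'}\right]_{r,r'=1}^{n-1},\qquad c_r=\frac{(n-1+r)!}{2\,(r!)^2\,(n-1-r)!}. \tag{4}
$$

For example, $\sigma=(1+t)^{-1/2}$ for $n=1$ and $\sigma=(1+\sqrt3\,t)/(1+t)^2$ for $n=2$. As a check, the term of (4) linear in $t$ is $\frac n2(\sqrt{n^2-1}-n)\,t$. At large $n$ this tends to $-t/4$, as the local Ising law $\sigma\propto\Delta^{1/8}$ requires.

The decay of $I(k)$ is governed by the growth of $\sigma$ at complex $x$. We show in the SI that $\sigma$ and its mirror image $\tilde\sigma(x)=\sigma(-x)$ obey

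$$
\sigma''\tilde\sigma-2\sigma'\tilde\sigma'+\sigma\tilde\sigma''=\frac{\Delta(x)^2}{v^2}\,\sigma\tilde\sigma . \tag{5}
$$

This is an inhomogeneous counterpart of the known quadratic identities for Ising correlations [12]. On the imaginary axis $\tilde\sigma$ is the complex conjugate of $\sigma$, and $\Delta^2$ is negative. Writing $\sigma(iy)=|\sigma|e^{i\varphi}$, Eq. (5) becomes

$$
2\,\partial_y^2\ln|\sigma|=\xi^{-2}\tan^2(y/L)+4(\partial_y\varphi)^2\ \ge\ y^2/d^4 .
$$

Thus $\ln|\sigma(iy)|$ is even and convex, so $\sigma(iy)$ cannot reach zero. Integrating twice gives

$$
|\sigma(iy)|\ge\sigma(0)\,\exp\frac{y^4}{24\,d^4},\qquad |y|<\pi L/2, \tag{6}
$$

where $\sigma(0)\ge(16n)^{-1/8}$ (see SI). The SI also proves a bound of the same form in the opposite direction. For $y\propto L^{2/3}$ and uniformly in $x$,

$$
|\sigma(x+iy)|\le\exp\Big\{[1+o(1)]\,\frac{y^4}{2\,d^4}\Big\}. \tag{7}
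$$

By contrast, the wave function of the zero mode grows only as $e^{y^2/2d^2}$ in this range.

*Back-scattering.—* Fix $\xi$ and any interval $0<k_1<k_2$, and let $L\to\infty$. The following statements are proved in the SI.

(i) Uniformly for $k_1\le k\le k_2$,

$$
|I(k)|\le\exp\big\{-[c_--o(1)]\,(kd)^{4/3}\big\},\qquad c_-=\tfrac34\,2^{-1/3}\approx0.60. \tag{8}
$$

(ii) There is a constant $C$, independent of $L$, such that

$$
\frac1{k_2-k_1}\int_{k_1}^{k_2}dk\,\ln|I(k)|\ \ge\ -C\,(L/\xi)^{2/3}. \tag{9}
$$

Hence $|I|\ge\exp[-C(L/\xi)^{2/3}/\varepsilon]$ for all but a fraction $\varepsilon$ of the densities in the interval. An average is needed because $I$ may have zeros.

(iii) If $k_2\ge225\,k_1$, then (8) is false with $c_-$ replaced by any number larger than $c_+=\tfrac34\,6^{1/3}\approx1.36$.

Averaging $\ln\Delta E$ over $\Phi$ changes it only by a constant, so (i) and (ii) give Eq. (1). The second interface of the segment adds a term of the same kind with its own phase $\Phi$.

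A heuristic picture, which is not used in the proofs, explains why the single particle estimate fails. The $j$th level bound to the interface has momenta of order $\sqrt j/d$. A fermion bilinear must transfer the whole momentum $k$ through one or two levels, with an amplitude of Gaussian order in $kd$, which is $e^{-cL}$. The parity string $\hat\sigma$ acts on all levels at once. The lowest $M$ levels can share a momentum $M^{3/2}/d$ at a cost of order $e^{-M^2}$, and setting this momentum equal to $k$ gives (1).

*Probing.—* The pumping protocol of Ref. [3] must be fast compared with $\hbar/\Delta E$. By (1) this time grows as $\exp(cL^{2/3})$. It still greatly exceeds the phonon period, so the protocol remains available.

Direct tunneling across a segment of length $\sim L$ adds a splitting $\sim e^{-L/\xi}$. The term (1) dominates once $L/\xi\gtrsim(k\xi)^4$, so it is best sought at strong pairing, and it need not be visible on the short chains of Refs. [4,5]. Unlike tunneling, it grows when the gap is increased, because the critical region narrows. Balancing the two terms suggests the choice $k\xi\sim(kL)^{1/5}$, for which both are $\exp[-c(kL)^{4/5}]$.

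*Conclusions.—* In the low energy theory of a number conserving Fermi gas, a smooth interface splits the topological degeneracy by $\exp(-cL^{2/3})$. The proof covers the theory (2) with a $\tanh$ profile, at first order in the back-scattering. The result arises at distances $L^{2/3}\ll L$ from the critical point, where the gap is linear and small. We therefore expect the same exponent for any analytic trap that crosses the transition with nonzero slope, including a harmonic one, but we have not proved this. The exact coefficient in (1) remains open, as does the effect of the marginal phonon coupling, which can generate logarithms or make the transition first order [13].

---

# Supplementary Information

Lengths are measured in units of $L$, so that $\Delta/v=-n\tanh x$ and $d=n^{-1/2}$. Constants denoted $C$ or $c$ are positive and independent of $n$.

## A. The order parameter at the interface

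In this section we derive Eq. (4). We regularize the Majorana sector by the Ising chain

$$
H=-\sum_{j\ge1}(J_jX_{j-1}X_j+f_jZ_j),
$$

where the boundary condition $X_0=1$ selects one member of the doublet. After a Jordan-Wigner transformation, $H=-i\sum\gamma_jA_{jj'}\gamma'_{j'}$. The matrix $A$ is lower bidiagonal, with $A_{jj}=J_j$ and $A_{j+1,j}=-f_j$. The ground state correlations $\langle i\gamma_j\gamma'_{j'}\rangle$ form the matrix $E=A(A^TA)^{-1/2}$.

The spin $X_j$ is the product of the first $j$ bond operators $i\gamma\gamma'$. Wick's theorem gives $\langle X_j\rangle=\det E_{[j]}$, where $[j]$ denotes the leading $j\times j$ block. Let $h=AA^T$. Then $h^{1/2}=EA^T$, and triangularity gives $(h^{1/2})_{[j]}=E_{[j]}A_{[j]}^T$ and $h_{[j]}=A_{[j]}A_{[j]}^T$. Therefore

$$
\langle X_j\rangle=\frac{\det(h^{1/2})_{[j]}}{\sqrt{\det h_{[j]}}}=\frac{H_j[\lambda^{1/2}\nu]}{\sqrt{H_j[\nu]\,H_j[\lambda\nu]}}. \tag{S1}
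$$

Here $\nu$ is the spectral measure of $h$ on the first site, and $H_j$ is the $j\times j$ Hankel determinant of moments. This is the quantum chain version of Theorem 1.1 of Ref. [11]. Conversely, $\nu$ fixes the couplings:

$$
\prod_{i\le j}J_i^2=\frac{H_j[\lambda\nu]}{H_j[\nu]},\qquad (J_jf_j)^2=\frac{H_{j+1}[\nu]H_{j-1}[\nu]}{H_j[\nu]^2}. \tag{S2}
$$

The normalization of $\nu$ drops out of both equations.

We now choose $\nu$ and then verify that it describes the kink. Let $\epsilon$ be the lattice constant, and let $\nu_0$ belong to the uniform ordered chain with $J=1$ and $f=e^{-n\epsilon}$. Its band is $\lambda(z)=(1-fz)(1-f/z)$ with $|z|=1$. We add $n$ bound states,

$$
\nu=\nu_0+\sum_{r=1}^n m_r\,\delta_{\lambda_r},\qquad\lambda_r=\lambda(z_r),\quad z_r=e^{-r\epsilon}.
$$

The last of them, $\lambda_n=0$, is the zero mode. For $\alpha=0,\frac12,1$, let $\pi_i$ be the orthonormal polynomials of $\lambda^\alpha\nu_0$. The point masses are a finite rank perturbation, so

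$$
\frac{H_j[\lambda^\alpha\nu]}{H_j[\lambda^\alpha\nu_0]}=\det\Big[\delta_{rr'}+m_r\lambda_r^\alpha\sum_{i<j}\pi_i(\lambda_r)\pi_i(\lambda_{r'})\Big].
$$

Szegő's theorem [14] gives $|\pi_i(\lambda(z))|\simeq z^{-i}/D_\alpha(z)$ for $0<z<1$ and $i\to\infty$. The function $D_\alpha$ is the outer function in the unit disk whose squared modulus on the circle is $2\pi$ times the weight per unit angle. The sign of $\pi_i$ is the same at all $\lambda_r$. Since $\lambda=|1-fz|^2$ on the circle, $D_\alpha=(1-fz)^\alpha D_0$.

Choose

$$
m_r=2r\epsilon\,c_r^{(n)}D_0(z_r)^2z_r^{2j_0},\qquad c^{(\ell)}_r=\frac{(\ell+r)!}{2(r!)^2(\ell-r)!},
$$

and put $x=(j-j_0)\epsilon$. We take $j_0\to\infty$ and then $\epsilon\to0$. The sum over $i$ is asymptotically geometric, and $\lambda_r/(1-fz_r)^2\to(n-r)/(n+r)$. The ratio of Hankel determinants tends to

$$
\tau_\alpha(x)=\det\left[\delta_{rr'}+\Big(\frac{n-r}{n+r}\Big)^{\alpha}\frac{2r\,c_r^{(n)}t^r}{r+r'}\right]_{r,r'=1}^n .
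$$

The factors $H_j[\lambda^\alpha\nu_0]$ in (S1) combine into the bulk magnetization. Thus $\sigma=\tau_{1/2}/\sqrt{\tau_0\tau_1}$.

The determinant $\tau_0$ is the standard $n$-soliton representation of the potential $-n(n+1)\,\mathrm{sech}^2x$ [15], and it equals $(1+t)^{n(n+1)/2}$. Because $c_r^{(n)}\frac{n-r}{n+r}=c_r^{(n-1)}\equiv c_r$, we also have $\tau_1=(1+t)^{n(n-1)/2}$. Equation (S2) now gives $J_jf_j=f\,[1+O(\epsilon^2)]$, so the velocity is uniform, and

$$
\frac\Delta v=\lim_{\epsilon\to0}\frac1\epsilon\ln\frac{J_j}{f_j}=n+\partial_x\ln\frac{\tau_1}{\tau_0}=-n\tanh x .
$$

This is the required kink, and $\tau_{1/2}/\sqrt{\tau_0\tau_1}$ is Eq. (4).

From now on we use

$$
\ell=n-1,\qquad G(s)=\sqrt{\frac{n+s}{n-s}},\qquad P=\prod_{r=1}^\ell G(r)=\sqrt{\tfrac12\tbinom{2n}{n}} .
$$

Expand the determinants in principal minors, which are positive Cauchy determinants. The Cauchy-Schwarz inequality gives $\tau_{1/2}^2\le\tau_0\tau_1$, and $G(r)\ge1$ gives $\tau_{1/2}\le P\tau_1\le2^n\tau_1$. For real $x$ we conclude that

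$$
0<\sigma(x)\le\min\{1,(2e^{-x})^n\}. \tag{S3}
$$

## B. A Gram representation and the bilinear equation

Let $b_s=\binom{2\ell}{\ell+s}$ for $s=-\ell,\dots,\ell$. Let $M[F]$ be the Gram matrix of the polynomials of degree less than $\ell$ with respect to the weights $b_sF(s)$. We use the basis

$$
p_r(s)=b_r^{-1/2}\prod_{r'\ne r}\frac{s+r'}{|r'-r|},\qquad r,r'=1,\dots,\ell .
$$

Direct substitution shows that $\sqrt{b_s}\,p_r(s)$ equals $\pm\delta_{r,-s}$ for $s<0$ and $\sqrt{2c_r}$ for $s=0$. For $s>0$ it equals

$$
B_{sr}=\frac{2r\sqrt{c_sc_r}}{s+r}.
$$

Suppose that $F(0)=1$ and $F(-s)=1/F(s)$, and write $\mathsf F=\mathrm{diag}(F(1),\dots,F(\ell))$. The term $s=0$ contributes $2\sqrt{c_rc_{r'}}=(B+B^T)_{rr'}$. Hence

$$
M[F]=\mathsf F^{-1}+B+B^T+B^T\mathsf FB=(1+\mathsf FB)^T\,\mathsf F^{-1}\,(1+\mathsf FB). \tag{S4}
$$

Let $T_\pm(t)=\det(1+\mathsf FB)$ for $F(s)=G(s)^{\pm1}t^s$. A diagonal similarity transformation shows that $T_+$ is the determinant in (4). For $F=t^s$ the same expression gives $\tau_1$. Taking determinants in (S4), we find

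$$
\sigma^2=\frac{P\,\mathcal D(t)}{(1+t)^n},\qquad\mathcal D(t)=\frac{\det M[G\,t^s]}{\det M[t^s]}. \tag{S5}
$$

By the Cauchy-Binet formula, $\mathcal D(1)$ is the average of $\prod_{s\in\mathsf S}G(s)$ over sets $\mathsf S$ of $\ell$ sites, with a probability weight that is symmetric under $s\to-s$. Since $\ln G$ is odd, Jensen's inequality gives $\mathcal D(1)\ge1$. Together with $\binom{2n}n\ge4^n/(2\sqrt n)$, this gives $\sigma(0)\ge(16n)^{-1/8}$.

The reflection $s\to-s$ leaves $\det M[F]$ unchanged. By (S4), $\det(1+\mathsf F^{-1}B)=\det(1+\mathsf FB)/\det\mathsf F$ for positive $F$, and therefore

$$
\tilde\sigma(x)=P\,e^{nx}\,T_-(t)\,(1+t)^{-n^2/2}.
$$

We now use the Jost solution of a reflectionless potential [15]. If $T[a]=\det[\delta_{rr'}+2r\,a_re^{2rx}/(r+r')]$, then

$$
\psi=e^{\kappa x}\,\frac{T[a_r(\kappa-r)/(\kappa+r)]}{T[a]}\quad\text{solves}\quad\psi''=\big[\kappa^2-2(\ln T[a])''\big]\psi .
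$$

For $a_r=c_rG(r)$ and $\kappa=n$, this solution is $\psi=e^{nx}T_-/T_+\propto\tilde\sigma/\sigma$. The equation then reads $(\ln T_+T_-)''+[(\ln\psi)']^2=n^2$. Using $[\ln(1+t)]''=\mathrm{sech}^2x$, we obtain

$$
(\ln\sigma\tilde\sigma)''+\big[\big(\ln(\tilde\sigma/\sigma)\big)'\big]^2=n^2\tanh^2x .
$$

This is Eq. (5). By analyticity it holds throughout $|\mathrm{Im}\,x|<\pi/2$.

## C. Upper bounds at complex positions

In this section we prove two bounds. First, for any fixed $0<q<1$, all real $x$ and $0<y\le\frac14$,

$$
|\sigma(x+iy)|\le\exp\Big[\frac{n^2\tan^4y}{2q^4}+C_q\,ny^2\ln\frac1y\Big]. \tag{S6}
$$

This implies Eq. (7). Second, the quartic term is absent in a sector around the positive real axis. There is a constant $\Lambda\ge4$ such that, for large $n$, $n^{-1/3}\le y\le1/\Lambda$ and $x\ge\Lambda y$,

$$
|\sigma(x+iy)|\le\min\{1,(2e^{-x})^n\}\,\exp\Big[C\,ny^2\ln\frac1y\Big]. \tag{S7}
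$$

*Reduction to a triangular matrix.* Regard $s$ as the eigenvalue of $S^z$ for a spin $\ell$, and write $G=G(S^z)$. Let $\mathcal V_\zeta$ be the space of vectors with components $\sqrt{b_s}\,\zeta^sp(s)$, where $\deg p<\ell$. Let the columns of $W_\zeta$ be any basis of it. Then

$$
\mathcal D(\zeta'\zeta)=\frac{\det(W_{\zeta'}^TGW_\zeta)}{\det(W_{\zeta'}^TW_\zeta)} .
$$

The space $\mathcal V_\zeta$ is spanned by $e^{\zeta S^+}|{-\ell}\rangle$ and its first $\ell-1$ derivatives in $\zeta$. Hence $e^{\eta S^+}$ shifts $\zeta$ by $\eta$. By reflection, $e^{-\eta S^-}$ shifts $1/\zeta$ by $-\eta$. Since $e^{-\eta S^+}S^ze^{\eta S^+}=S^z+\eta S^+$,

$$
\mathcal D(t)=\frac{\det[W_\zeta^T\,G(S^z+\eta S^+)\,W_\zeta]}{\det(W_\zeta^TW_\zeta)},\qquad t=\frac{\zeta+\eta}{1/\zeta-\eta}.
$$

We can reach $t=e^{2(x+iy)}$ with $\zeta$ real and $\eta$ imaginary. Choose $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=2y$ and $\sin\alpha_2/\sin\alpha_1=e^{2x}$, and put

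$$
\zeta^2\equiv e^{2x_0}=\frac{\tan\alpha_2}{\tan\alpha_1},\qquad\eta=i\sqrt{\tan\alpha_1\tan\alpha_2}.
$$

Then $|\eta|\le\tan y$ and $|1+t|=(1+\zeta^2)\cos\alpha_2$. Moreover, $x_0\ge x$ whenever $x\ge0$. Let the columns of $V$ be a real orthonormal basis of $G^{1/2}\mathcal V_\zeta$. Equation (S5) gives

$$
|\sigma(x+iy)|^2\le\frac{\sigma(x_0)^2}{\cos^n2y}\,\big|\det V^T\mathcal TV\big|,\qquad\mathcal T=G^{-1/2}\,G(S^z+\eta S^+)\,G^{-1/2}. \tag{S8}
$$

*Matrix elements.* The matrix $\mathcal T$ is triangular with unit diagonal. A function of a bidiagonal matrix is given by divided differences, so for $s'>s$,

$$
\mathcal T_{s's}=\frac{G[s,\dots,s']}{\sqrt{G(s)G(s')}}\prod_{j=s}^{s'-1}\eta\sqrt{(n-j-1)(n+j)} .
$$

Cauchy's formula, with the contour wrapped around the two cuts of $G$, gives

$$
G[s,\dots,s']=\frac1\pi\int_{|\omega|>n}\frac{|G(\omega)|\,d\omega}{\prod_{j=s}^{s'}(\omega-j)} .
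$$

Put $u_j=n-|j|$. On the cuts $|\omega-j|\ge u_j$ and $(\omega-s)(\omega-s')>0$. Hence $|G[s,\dots,s']|\le G[s,s']\prod_{s<j<s'}u_j^{-1}$. The two-point difference obeys

$$
\frac{G[s,s']}{\sqrt{G(s)G(s')}}=\frac{2n\,[G(s)G(s')]^{-1/2}}{(n-s)(n-s')[G(s)+G(s')]}\le\frac{n}{\sqrt{(n^2-s^2)(n^2-s'^2)}}\le\frac1{\sqrt{u_su_{s'}}} .
$$

Finally, $(n-j-1)(n+j)\le2n\min(u_j,u_{j+1})$. Together these give

$$
|\mathcal T_{s's}|\le\prod_{j=s}^{s'-1}\rho_j,\qquad\rho_j=\sqrt{R/U_j},\qquad R=2n\tan^2y ,
$$

where $U_j=\max(u_j,u_{j+1})$ takes each of the values $2,\dots,n$ twice.

*Removing the large steps.* Define a diagonal matrix $w$ by $w_0=1$ and $w_{j+1}/w_j=\min(1,q/\rho_j)$. The entries of $D=w\mathcal Tw^{-1}-1$ obey the bound above with $\rho_j$ replaced by $\bar\rho_j=\min(\rho_j,q)$.

Let $V_\pm$ be real orthonormal bases of the column spaces of $w^{\pm1}V$. Then

$$
|\det V^T\mathcal TV|=Q\,|\det V_-^T(1+D)V_+|,\qquad Q^2=\det(V^Tw^2V)\,\det(V^Tw^{-2}V).
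$$

The Cauchy-Schwarz inequality for determinants, followed by $\det Y\le e^{\mathrm{tr}(Y-1)}$ for positive $Y$, gives

$$
|\det V_-^T(1+D)V_+|\le\exp\Big[\mathrm{Re\,tr}\,V_+^TDV_++\tfrac12\sum|D_{s's}|^2\Big].
$$

The entries of $D$ with $s'=s+1$ are imaginary, so they drop out of the real part of the trace. The entries of the projector $V_+V_+^T$ are at most 1 in modulus. Summing geometric series over the remaining entries, we bound the exponent by

$$
\frac{3}{2(1-q)}\sum_j\bar\rho_j^2\le\frac{3R}{1-q}\ln\frac{en}{R}.
$$

Substituting in (S8), we obtain

$$
|\sigma(x+iy)|\le\sigma(x_0)\,Q^{1/2}\exp\big[C_q\,ny^2\ln(1/y)\big]. \tag{S9}
$$

It remains to bound $Q$. By the Cauchy-Binet formula, $\det(V^Tw^{\pm2}V)$ is the average of $\prod_{s\in\mathsf S}w_s^{\pm2}$ over the occupied sites $\mathsf S$ of the Slater determinant $V$. Step $j$ separates $U_j-1$ sites from $s=0$. With $R'=R/q^2$,

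$$
\ln Q\le\sum_s|\ln w_s|\le\sum_{2\le U<R'}(U-1)\ln\frac{R'}U\le\int_0^{R'}U\ln\frac{R'}U\,dU=\frac{R'^2}4 .
$$

Combined with (S3) and (S9), this proves (S6).

*The sector.* Take $q=\frac12$, so that $R'\le9ny^2$. The weights $w_s$ differ from 1 only within a distance $R'$ of the two ends $s=\pm\ell$, and $|\ln w_s|\le R'/2$. Let $N$ be the number of occupied sites in the lower end region plus the number of empty sites in the upper one.

Factor out the weight of a completely filled upper region, which cancels between the two averages in $Q$. This leaves

$$
Q\le\langle e^{R'N}\rangle\le\exp\big(\tfrac12e^{2R'}\langle N\rangle\big).
$$

The second inequality follows from Cauchy-Schwarz and the determinant formula for the counting statistics of each region.

The occupation of site $s$ is the diagonal element of the projector on $G^{1/2}\mathcal V_\zeta$. Since $\max G/\min G<2n$, it is at most $2n$ times the corresponding element for $\mathcal V_\zeta$. The same holds for holes.

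The space $\mathcal V_\zeta$ is generated by powers of $S^z$ acting on the highest weight state of $J=\tanh x_0\,S^z+\mathrm{sech}\,x_0\,S^x$. It is therefore the subspace $J>0$, and its projector is at most $e^{\beta J}$ for any $\beta\ge0$. The mean occupation of the lower region is then at most

$$
2n\,e^{R'}\,\mathrm{tr}\big(e^{\beta J}e^{-S^z-\ell}\big)\le4n^2e^{R'-\ell(1-\kappa)} .
$$

Here the trace is a spin-$\ell$ character, with

$$
\cosh\tfrac\kappa2=\cosh\tfrac\beta2\cosh\tfrac12-\tanh x_0\sinh\tfrac\beta2\sinh\tfrac12 .
$$

The best $\beta$ gives $\sinh\frac\kappa2=\sinh\frac12/\cosh x_0$, so $1-\kappa\ge c\min(x_0^2,1)\ge c\Lambda^2y^2$. The holes in the upper region obey the same bound. Thus

$$
e^{2R'}\langle N\rangle\le8n^2\exp[(27n-c\ell\Lambda^2)y^2].
$$

For a large fixed $\Lambda$ and large $n$, the right side is less than 1, because $ny^2\ge n^{1/3}$. Then $Q\le2$, and (S7) follows from (S3) and (S9).

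## D. Bounds on the splitting

In this section we prove statements (i)–(iii). Write $p=k\xi$, $p_{1,2}=k_{1,2}\xi$ and $\mathcal N=n^{2/3}$. Then $I(p)=\int g\sigma e^{inpx}dx$ and $(kd)^{4/3}=p^{4/3}\mathcal N$.

*Statement (i).* Move the contour to the height $y=bn^{-1/3}$. By (S6),

$$
|I(p)|\le\exp\big\{[-bp+b^4/(2q^4)+o(1)]\,\mathcal N\big\}. \tag{S10}
$$

Choosing $b=(p/2)^{1/3}$ and letting $q\to1$ gives Eq. (8).

*Statement (iii).* Fourier inversion at the point $ian^{-1/3}$ reads

$$
(g\sigma)(ian^{-1/3})=\frac n{2\pi}\int dp\,I(p)\,e^{ap\mathcal N}. \tag{S11}
$$

The function $g$ vanishes at most to finite order at the origin. By Eq. (6), the modulus of the left side is therefore at least $\exp\{[a^4/24-o(1)]\mathcal N\}$.

Take $a^3=25p_1$, and suppose that (8) held with a constant $c>c_+$. We bound the exponent of the right side of (S11), in units of $\mathcal N$, on three ranges:

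- For $p<p_1$, $I$ is bounded and the exponent is at most $a^4/25$.
- For $p_1\le p\le9a^3=225p_1$, it is at most $\max_p(ap-cp^{4/3})=27a^4/(256c^3)<a^4/24$.
- For $p>9a^3$, it is negative by (S10) with $b=2a$ and $q$ close to 1.

This contradicts the lower bound on the left side.

*Statement (ii).* We first continue $I$ to complex $p$. Put $p_0=p_1/2$. Choose $y_0\le1/\Lambda$ inside the strip of analyticity of $g$. Take it small enough that $\delta=p_0y_0/2<1$ and that the constant of (S7) satisfies $Cy_0\ln(1/y_0)\le p_0/2$. For $\mathrm{Re}\,p\ge p_0$ and $-\delta\le\mathrm{Im}\,p\le0$, we integrate along

$$
y(x)=\max\{bn^{-1/3},\ \min(x/\Lambda,\,y_0)\},\qquad b\ge1 .
$$

On the left horizontal part, (S6) bounds $|\sigma e^{inp(x+iy)}|$ by $\exp[(C_b-b\,\mathrm{Re}\,p)\mathcal N]$. On the rest of the contour, (S7) bounds it by

$$
\exp\Big\{n\big[-y\,\mathrm{Re}\,p+Cy^2\ln(1/y)+\delta\min(x,\ln2)\big]\Big\}\le e^{-ny(\mathrm{Re}\,p-p_0)} .
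$$

For each fixed $b\ge1$ we therefore have, throughout the half strip,

$$
|I(p)|\le\exp[(C_b-b\,\mathrm{Re}\,p)\,\mathcal N]. \tag{S12}
$$

Next we find an interior point where $I$ is not too small. Choose $a\ge1$ with $a^4/24>C_1+ap_1+1$, and then choose $p_3>\max(p_2,C_{2a}/a)$. In (S11), replace the segment $[p_1,p_3]$ by the other three sides of a rectangle of depth $\delta/2$ below it.

Up to powers of $n$, the half line $p<p_1$ and the left vertical side contribute at most $e^{(C_1+ap_1)\mathcal N}$. By (S12) with $b=2a$, the right vertical side and the half line $p>p_3$ contribute at most a power of $n$. The bottom side must therefore supply the large value of (S11). It contains a point $p_*$ with

$$
|I(p_*)|\ge e^{-ap_3\mathcal N}.
$$

Finally, consider $\Psi=C_1\mathcal N-\ln|I|$ in the rectangle $p_0\le\mathrm{Re}\,p\le p_3+1$, $-\delta\le\mathrm{Im}\,p\le0$. It is superharmonic, and it is non-negative by (S12). The rectangle does not depend on $n$, and $p_*$ lies on a fixed segment in its interior. The Poisson kernel from $p_*$ is thus bounded below on $[p_1,p_2]$ by a constant $c>0$. It follows that

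$$
c\int_{p_1}^{p_2}\Psi\,dp\le\Psi(p_*)\le(C_1+ap_3)\,\mathcal N ,
$$

which is Eq. (9).

The step may also change the density, which inserts a factor $e^{in\Theta(x)}$ in $I$. Suppose that $\Theta$ is analytic, real on the real axis, and obeys $|\Theta'|\le p_1/4$ in the strip. At height $y$ the modulus of this factor lies between $e^{-np_1y/4}$ and $e^{np_1y/4}$. The proofs of (i) and (ii) then go through with different constants, and the exponent $2/3$ is unchanged.
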